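\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\on}{\operatorname}
\newcommand{\VE}{\on{VE}}
\newcommand{\pr}{\on{pr}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\sz}{\mathsf{s}}
\newcommand{\tz}{\mathsf{t}}
\newcommand{\mf}{\mathfrak}
\newcommand{\rra}{\rightrightarrows}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title{On the explicit formula for the Van Est homomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

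\begin{abstract}
The Van Est homomorphism takes differential forms on the nerve of a Lie groupoid to the Weil algebra of its Lie algebroid. Li-Bland and Meinrenken constructed it by homological perturbation theory, and expressed it through Lie derivatives and contractions. We give a short proof of their theorem, correcting the indices and a sign in its statement. Each vertex of a $p$-simplex carries a partial Chevalley-Eilenberg differential $\d_j$. A chain rule for these operators shows that the Van Est map is $\d_1\cdots\d_p$, followed by restriction to the diagonal. The same rule gives the compatibility with differentials and products.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
Let $G\rra M$ be a Lie groupoid, with Lie algebroid $A$ and nerve $B_\bullet G$. Extending Van Est's construction for Lie groups, Weinstein and Xu \cite{WX} showed how to differentiate a function on $B_pG$ to a section of $\wedge^pA^*$. Their formula uses the generating vector fields $X^{j,\sharp}$, $X\in\Gamma(A)$, of the $p+1$ commuting $G$-actions on $B_pG$. Through the work of Weinstein, Mehta \cite{Me} and Arias Abad-Crainic \cite{AC}, it was extended to a map
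\[ \VE\colon \Om^q(B_pG)\to \sW^{p,q}(A) \]
with values in the \emph{Weil algebra} of $A$. Li-Bland and Meinrenken \cite{LM} obtained this map by applying the Perturbation Lemma to the double and triple complexes of \cite{Cr,AC}. Their definition, recalled in Section \ref{subsec:def}, is
\begin{equation}\label{eq:def}
\VE=\iota_0^*\circ(1+\d'\circ h)^{-1}\circ\kappa^*.
\end{equation}
Their main theorem evaluates \eqref{eq:def} against the two kinds of contractions $\ii_K(X)$ and $\ii_S(X)$ of the Weil algebra.

\vskip.1in
\noindent{\bf Theorem.}
{\it Let $\phi\in\Om^q(B_pG)$ be any form, let $X_1,\ldots,X_p\in\Gamma(A)$, and let $0\le n\le p$. Then
\begin{multline}\label{eq:main}
\ii_S(X_p)\cdots\ii_S(X_{n+1})\,\ii_K(X_n)\cdots\ii_K(X_1)\VE(\phi)\\
=(-1)^{p-n}\,\iota^*\sum_{s\in\mf{S}_p}\on{sign}(s)\,
\L(X_1^{s(1),\sharp})\cdots\L(X_n^{s(n),\sharp})\,
\ii(X_{n+1}^{s(n+1),\sharp})\cdots\ii(X_p^{s(p),\sharp})\,\phi,
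\end{multline}
where $\iota\colon M\to B_pG$ is given by $m\mapsto(m,\ldots,m)$.}
\vskip.1in

For $q=0$ and $n=p$ this is the Weinstein-Xu formula. For $n<p$, the statement printed in \cite[Theorem 7.3]{LM} has a slip in the indices and lacks the factor $(-1)^{p-n}$. Appendix \ref{app} compares the two statements, and shows that a correction is necessary.

The purpose of this paper is to give a simple proof of the theorem. The idea is to let $G$ act at all vertices of a simplex independently. The action of $G^{p+1}$ on $B_pG$ defines a Lie algebroid containing one copy of $A$ for each vertex. Its Chevalley-Eilenberg differential is a sum $\d_0+\ldots+\d_p$ of anticommuting \emph{partial differentials}, and it receives a diagonal morphism $\Delta$ from $A$. We will show:

\vskip.1in
\noindent{\bf Proposition.}
{\it For all $\phi\in\Om^q(B_pG)$, one has $\VE(\phi)=\Delta^*\,\d_1\cdots\d_p\,\phi$.}
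\vskip.1in

The reason is that every pullback occurring in \eqref{eq:def} comes from a map between sets of vertices, and the partial differentials obey a chain rule under such maps. After moving all differentials to the right, every term but one contains an odd operator twice, and vanishes. Formula \eqref{eq:main} results by pairing each contraction with one of the $\d_j$.

For comparison, the proof in \cite{LM} works on a dense subspace of decomposable tensors. It uses a twisted derivation property of $h$ to compute $[\d',h]$ and its powers by two inductions, and it needs commutation relations for the operator measuring the failure of $\iota_0^*$ to be a cochain map. None of these steps occurs here. The chain rule also replaces the two perturbation lemmas by which \cite{LM} shows that $\VE$ is a cochain map and is multiplicative on normalized forms. In fact, it computes $\VE$ on an arbitrary cup product (Proposition \ref{prop:cup}).

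The closest earlier result is due to Meinrenken and Salazar \cite[Section 3.2]{MS}. For a Lie \emph{group} and a \emph{function} $f$ on $G^p$, they write $\VE(f)$ as the value at the unit of $\d^{(1)}\cdots\d^{(p)}f$. Here $\d^{(k)}$ is the Chevalley-Eilenberg differential on $C^\infty(G^p)\otimes\wedge\mf{g}^*$ for the diagonal of the actions $k,\ldots,p$. These operators do not anticommute in general, and for groupoids the diagonal actions are undefined since the moment maps differ. Using a separate copy of $A$ at each vertex removes both obstacles. The article \cite{MS} also treats groupoid cochains with coefficients, in the case $q=0$. Other descriptions of the Van Est map, on normalized cochains, are given by Cabrera-Drummond \cite{CD}, Lackman \cite{La} and Cabrera-del Hoyo \cite{CH}. The Lie algebroids that we use are not new: they appear in Pridham's resolutions of quotient stacks \cite[Example 3.6]{Pr}. For the pair groupoid, the proposition reduces to the classical map from Alexander-Spanier cochains to differential forms.

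\section{The Weil algebra and the Van Est map}
This section collects the definitions, following the conventions of \cite{LM}. For background on Lie groupoids and Lie algebroids, see \cite{Ma}. Signs and commutators always refer to the total degree.

\subsection{The Weil algebra}
For a vector bundle $V\to N$, let $\sW(V)$ be the bigraded algebra of differential forms over the graded algebra $\Gamma(\wedge V^*)$, and let $\d_K$ be its exterior differential. Over an open set $U$ with a frame $\theta^a$ of $V^*$, it is the free graded commutative $\Om(U)$-algebra on the elements $\theta^a$ of bidegree $(1,0)$ and $\d_K\theta^a$ of bidegree $(1,1)$. Thus $\sW^{p,0}(V)=\Gamma(\wedge^pV^*)$, while $\sW^{0,q}(V)=\Om^q(N)$ with $\d_K$ the de Rham differential. A vector bundle morphism $F$ induces an algebra morphism $F^*$ commuting with $\d_K$.

A derivation of $\Gamma(\wedge V^*)$ extends uniquely to a derivation of $\sW(V)$ whose commutator with $\d_K$ is zero. The extension of the contraction $\ii(Y)$, for $Y\in\Gamma(V)$, is the odd derivation $\ii_K(Y)$. The even derivation $\ii_S(Y)$ is defined by
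\[ \ii_S(Y)\alpha=0,\qquad \ii_S(Y)\d_K\alpha=\ii(Y)\alpha,\qquad \alpha\in\Gamma(\wedge V^*). \]
We call both of these operators \emph{contractions}. If $V$ is a Lie algebroid, with anchor $\an$, then its Chevalley-Eilenberg differential extends to a differential $\d_{CE}$ on $\sW(V)$, which commutes with pullback under Lie algebroid morphisms.

Locally, $\sW(V)$ is generated by functions, sections of $V^*$, and their images under $\d_K$. The following facts are immediate on these generators.
\begin{enumerate}
\item[(W1)] Any two contractions have commutator zero. If a bundle morphism $F$ relates the sections $Y$ and $Y'$, then $F^*$ intertwines the contractions with $Y'$ and with $Y$.
\item[(W2)] If $V$ is a Lie algebroid, then on $\Om(N)\subseteq\sW(V)$,
\[ \ii_K(Y)\,\d_{CE}=\L(\an(Y)),\qquad \ii_S(Y)\,\d_{CE}=-\ii(\an(Y)). \]
\end{enumerate}
In (W2), the left hand sides are derivations because contractions vanish on $\Om(N)$. The minus sign comes from $\d_{CE}\d_Ku=-\d_K\d_{CE}u$ for $u\in C^\infty(N)$.

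\subsection{Lie groupoids}
An action of $G$ on a manifold $N$ along $\mu\colon N\to M$ has an action Lie algebroid $\on{Lie}(G\ltimes N)=\mu^*A$. Its anchor takes $\mu^*X$ to the generating vector field for $X\in\Gamma(A)$. For the action $k.g=gk^{-1}$ on $G$, this is the left-invariant vector field.

The manifold $B_pG$ consists of all $(g_1,\ldots,g_p)$ with $\sz(g_j)=\tz(g_{j+1})$, and $B_0G=M$. For $0\le j\le p$, the vector fields $X^{j,\sharp}$ generate the action
\[ k.(g_1,\ldots,g_p)=(g_1,\ldots,g_jk^{-1},kg_{j+1},\ldots,g_p), \]
where only one entry changes if $j=0$ or $j=p$.

\subsection{Definition of the Van Est map}\label{subsec:def}
Let $E_rG$ be the manifold of tuples $(a_0,\ldots,a_r)\in G^{r+1}$ with a common source $m$. It is a principal bundle for the action $a_j\mapsto a_jk^{-1}$, with projection
\[ \kappa_r\colon E_rG\to B_rG,\qquad (a_0,\ldots,a_r)\mapsto(a_0a_1^{-1},\ldots,a_{r-1}a_r^{-1}). \]
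The action Lie algebroid is denoted $T_\F E_rG$; its fiber at $(a_0,\ldots,a_r)$ is $A_m$. The inclusion of units $\iota_0\colon M\to E_0G$ and the maps
\[ h_{r-1,i}\colon E_{r-1}G\to E_rG,\qquad (a_0,\ldots,a_{r-1})\mapsto(a_0,\ldots,a_i,m,\ldots,m) \]
lift to vector bundle morphisms, given on fibers by the identity of $A_m$. On $\sW(T_\F E_rG)$ one puts
\[ \d'=(-1)^r\d_{CE},\qquad h=\sum_{i=0}^{r-1}(-1)^{i+1}h_{r-1,i}^*, \]
and one extends $\iota_0^*\colon\sW(T_\F E_0G)\to\sW(A)$ by zero for $r>0$. The Van Est map is then defined by \eqref{eq:def}, as in \cite[Section 5.2]{LM}. Since $\d'h$ lowers $r$ by one, only one term of the geometric series contributes:
\begin{equation}\label{eq:zigzag}
\VE(\phi)=\iota_0^*\,(-\d'h)^p\,\kappa_p^*\phi,\qquad \phi\in\Om^q(B_pG).
\end{equation}

\section{Partial differentials}

\subsection{The Lie algebroids $A_I$}
For a finite nonempty set $I$ of `vertices', let $B_I$ be the manifold of families $(g_{ij})_{i,j\in I}$ of arrows satisfying $g_{ij}g_{jl}=g_{il}$. The elements $m_j=g_{jj}$ are units. For $I=[p]=\{0,\ldots,p\}$ we identify $B_I$ with $B_pG$, by $g_j=g_{j-1,j}$. The product groupoid $G^I\rra M^I$ acts on $B_I$ along $(m_j)_{j\in I}$, by
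\[ g_{ij}\mapsto k_i\,g_{ij}\,k_j^{-1}. \]
Denote the action Lie algebroid and its Weil algebra by
\[ A_I=\bigoplus_{j\in I}m_j^*A,\qquad \sW_I=\sW(A_I). \]
The summand $m_j^*A$ is a Lie subalgebroid, namely the action Lie algebroid of the $j$-th factor. If $I$ is a point, then $A_I=A$.

Let $f\colon I\to I'$ be any map. Then $B_{I'}\to B_I$, $g\mapsto(g_{f(i)f(j)})$ is equivariant with respect to $G^{I'}\to G^I$, $k\mapsto(k_{f(i)})$. This morphism of action groupoids differentiates to a Lie algebroid morphism $A_{I'}\to A_I$, given on fibers by $\xi\mapsto(\xi_{f(i)})$. We write
\[ f_*\colon\sW_I\to\sW_{I'} \]
for the resulting pullback. It commutes with $\d_{CE}$ and $\d_K$, and is functorial in $f$. In particular, $\{j\}\to I$ gives the projection $\hat m_j\colon A_I\to A$ to the $j$-th component, while $I\to\on{pt}$ gives the \emph{diagonal} $\Delta\colon A\to A_I$. By functoriality,
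\begin{equation}\label{eq:funct}
f_*\,\hat m_j^*=\hat m_{f(j)}^*,\qquad \Delta^*f_*=\Delta^*.
\end{equation}

\subsection{The chain rule}
The direct sum decomposition of $A_I$ defines a grading of $\sW_I$ by \emph{weights} in $\Z_{\ge0}^I$. Forms on $B_I$ have weight $0$. For $\theta\in\Gamma(A^*)$, the generators $\hat m_j^*\theta$ and $\hat m_j^*\d_K\theta$ have weight $e_j$, the $j$-th basis vector. Note that $\d_K$ preserves weights.

\begin{lemma}\label{lem:chain}
On $\sW_I$ we have $\d_{CE}=\sum_{j\in I}\d_j$, where $\d_j$ is an odd derivation of weight $e_j$. These satisfy $[\d_i,\d_j]=0$ and $[\d_j,\d_K]=0$ for all $i,j$. Writing $\d_J=\sum_{j\in J}\d_j$, we have the chain rule
\begin{equation}\label{eq:chain}
\d_J\,f_*=f_*\,\d_{f^{-1}(J)}
\end{equation}
for every map $f\colon I\to I'$ and every subset $J\subseteq I'$.
\end{lemma}

\begin{proof}
For a function $u$, the section $\d_{CE}u$ of $A_I^*$ is a sum of terms of weights $e_j$. The element $\d_{CE}\hat m_j^*\theta=\hat m_j^*\d_{CE}\theta$ has weight $2e_j$. The remaining generators are obtained by applying $\d_K$, which anticommutes with $\d_{CE}$. Hence the derivation $\d_{CE}$ only has components of weights $e_j$. The commutation relations follow by sorting $\d_{CE}^2=0$ and $[\d_{CE},\d_K]=0$ according to weight. By \eqref{eq:funct}, $f_*$ transforms weights by the linear map $e_i\mapsto e_{f(i)}$. Sorting $\d_{CE}f_*=f_*\d_{CE}$ according to weight therefore gives $\d_jf_*=f_*\sum_{f(i)=j}\d_i$.
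\end{proof}

On $\sW_{[p]}$ we will use the anticommuting operators $D_k=\d_k+\ldots+\d_p$. Since $D_k=\d_k+D_{k+1}$ and $D_{k+1}^2=0$, they satisfy
\begin{equation}\label{eq:D}
D_1\cdots D_p=\d_1\cdots\d_p.
\end{equation}

\section{Formulas for the Van Est map}

\subsection{The Van Est map as a product of partial differentials}
Put $[r]_+=[r]\cup\{\infty\}$. Setting $a_j=g_{j\infty}$ identifies $B_{[r]_+}$ with $E_rG$, and the action at the vertex $\infty$ with the principal action. Thus $T_\F E_rG$ is the summand $m_\infty^*A$ of $A_{[r]_+}$. Using the projection to this summand, we regard $\sW(T_\F E_rG)$ as the part of $\sW_{[r]_+}$ whose weights are multiples of $e_\infty$. Its Chevalley-Eilenberg differential is $\d_\infty$, since pullback to the Lie subalgebroid $m_\infty^*A$ discards all other weights.

The maps of Section \ref{subsec:def} are now restrictions of maps $f_*$. Since $g_{ij}=a_ia_j^{-1}$, the map $\kappa_p^*$ comes from the inclusion $[p]\to[p]_+$. The map $\iota_0^*$ is the restriction of $\Delta^*$. Since $g_{\infty\infty}=m$, the map $h_{r-1,k-1}^*$, for $1\le k\le r$, comes from
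\[ f_{r,k}\colon[r]_+\to[r-1]_+,\qquad
f_{r,k}(j)=\begin{cases} j & j<k,\\ \infty & k\le j\le\infty.\end{cases} \]
Hence, on $\sW(T_\F E_rG)$,
\begin{equation}\label{eq:step}
-\d'h=\sum_{k=1}^r(-1)^{r-k}\,\d_\infty\,(f_{r,k})_*.
\end{equation}

\begin{proposition}\label{prop:closed}
For all $\phi\in\Om^q(B_pG)\subseteq\sW_{[p]}$,
\[ \VE(\phi)=\Delta^*D_1\cdots D_p\,\phi=\Delta^*\d_1\cdots\d_p\,\phi. \]
\end{proposition}

\begin{proof}
By \eqref{eq:zigzag} and \eqref{eq:step}, $\VE(\phi)$ is the sum, over all $k_1,\ldots,k_p$ with $1\le k_r\le r$, of the terms
\[ \pm\,\Delta^*\,\d_\infty(f_{1,k_1})_*\cdots\d_\infty(f_{p,k_p})_*\,\kappa_p^*\phi, \]
with sign $\prod_r(-1)^{r-k_r}$. Move each $\d_\infty$ to the right of all the pullbacks, using \eqref{eq:chain}. The composition $f_{r,k_r}\circ\cdots\circ f_{p,k_p}$ sends $j\in[p]$ to $\infty$ if and only if $j\ge l_r:=\min(k_r,\ldots,k_p)$. So the $r$-th factor $\d_\infty$ turns into $D_{l_r}$, and by \eqref{eq:funct} the term equals
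\[ \pm\,\Delta^*D_{l_1}\cdots D_{l_p}\,\phi. \]
This vanishes unless the $l_r$ are distinct. Since $1\le l_r\le k_r\le r$, they are distinct exactly when $l_r=k_r=r$ for all $r$, and in that case the sign is $+$. The second equality is \eqref{eq:D}.
\end{proof}

\subsection{Contractions}
For $X\in\Gamma(A)$, the section $m_j^*X$ of $A_{[p]}$ has anchor $X^{j,\sharp}$. Let $c$ be either of the two contractions with this section. It has weight $-e_j$, and
\begin{equation}\label{eq:cd}
[c,\d_k]=0\qquad\text{for }k\neq j.
\end{equation}
Indeed, this derivation has weight $e_k-e_j$, so it can only be nonzero on the generators in the image of $\hat m_j^*$. But that image is preserved by $c$, by (W1), and is annihilated by $\d_k$, by \eqref{eq:chain}.

\begin{proof}[Proof of the Theorem]
Write $c_l=\ii_K(X_l)$ for $l\le n$ and $c_l=\ii_S(X_l)$ for $l>n$. Let $c_l^j$ be the contraction of the same kind with $m_j^*X_l$. The diagonal relates $X_l$ to $\sum_jm_j^*X_l$, so Proposition \ref{prop:closed} and (W1) give
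\[ c_p\cdots c_1\VE(\phi)=\Delta^*\sum_{j_1,\ldots,j_p\in[p]}c_p^{j_p}\cdots c_1^{j_1}\,\d_1\cdots\d_p\,\phi. \]
Since $\d_1\cdots\d_p\phi$ has weight $e_1+\ldots+e_p$, a summand vanishes unless $j_l=s(l)$ for a permutation $s\in\mf{S}_p$. In that case it equals
\[ \on{sign}(s)\,c_p^{s(p)}\cdots c_1^{s(1)}\,\d_{s(1)}\cdots\d_{s(p)}\,\phi
=\on{sign}(s)\,\big(c_1^{s(1)}\d_{s(1)}\big)\cdots\big(c_p^{s(p)}\d_{s(p)}\big)\phi. \]
Here we moved the pairs $c_l^{s(l)}\d_{s(l)}$, for $l=1,2,\ldots$ in turn, to the left of the remaining contractions, using (W1) and \eqref{eq:cd}. No signs arise: for $l\le n$ the pair is even, and for $l>n$ the remaining contractions are even.

On differential forms, $c_l^j\d_j=c_l^j\d_{CE}$ for weight reasons. By (W2), this operator is $\L(X_l^{j,\sharp})$ for $l\le n$ and $-\ii(X_l^{j,\sharp})$ for $l>n$. In particular it takes forms to forms. Since $\Delta^*=\iota^*$ on forms, we obtain \eqref{eq:main}.
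\end{proof}

\begin{remark}
All the maps $B_{I'}\to B_I$ preserve the submanifold $M$ of constant families. The proof therefore applies equally to germs along $M$, and hence to local Lie groupoids.
\end{remark}

\begin{example}
For the pair groupoid $G=M\times M$ we have $B_I=M^I$ and $A_I=T(M^I)$. On $\sW_I^{\bullet,0}=\Om^\bullet(M^I)$, the operator $\d_j$ is the exterior derivative in the $j$-th variable, and \eqref{eq:chain} is the ordinary chain rule. For functions $u_j\in C^\infty(M)$, Proposition \ref{prop:closed} gives $\VE(u_0\otimes\cdots\otimes u_p)=u_0\,\d u_1\cdots\d u_p$.
\end{example}

\section{Differentials and products}
We conclude by deriving the algebraic properties of $\VE$ from the chain rule. For normalized forms, they go back to \cite{WX,Me,AC}. The pullbacks under the face maps $\partial_i$ and degeneracy maps $\eps_i$ of $B_\bullet G$ are the maps $f_*$, for $f$ the increasing injection omitting $i$, respectively the nondecreasing surjection repeating $i$. We keep the notation $\partial_i^*,\eps_i^*$ for these maps on all of $\sW_{[p]}$.

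\subsection{Differentials}
The Bott-Shulman-Stasheff complex has the two differentials $\delta=\sum_i(-1)^i\partial_i^*$ and $\d=(-1)^p\d_K$ on $\Om^q(B_pG)$.

\begin{proposition}\label{prop:cochain}
We have $\VE\circ\,\delta=\d_{CE}\circ\VE$ and $\VE\circ\,\d=\d_K\circ\VE$.
\end{proposition}

\begin{proof}
By \eqref{eq:chain}, $\d_i\partial_i^*=0$ and $\d_{j+1}\partial_0^*=\partial_0^*\d_j$. Hence, for $\phi\in\Om^q(B_pG)$,
\[ \VE(\delta\phi)=\Delta^*\d_1\cdots\d_{p+1}\partial_0^*\phi
=\Delta^*\d_0\d_1\cdots\d_p\phi
=\Delta^*\d_{CE}\,\d_1\cdots\d_p\phi=\d_{CE}\VE(\phi). \]
The second identity holds since $\d_K$ anticommutes with each $\d_j$.
\end{proof}

\subsection{Products}
The cup product of $\phi\in\Om^q(B_pG)$ and $\phi'\in\Om^{q'}(B_{p'}G)$ is
\[ \phi\cup\phi'=(-1)^{p'q}\,(u_*\phi)(v_*\phi'), \]
where $u\colon[p]\to[p+p']$, $j\mapsto j$ and $v\colon[p']\to[p+p']$, $j\mapsto p+j$. A form is \emph{normalized} if it is annihilated by all $\eps_i^*$.

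\begin{proposition}\label{prop:cup}
For all $\phi\in\Om^q(B_pG)$ and $\phi'\in\Om^{q'}(B_{p'}G)$,
\[ \VE(\phi\cup\phi')=\VE(\phi)\VE(\phi')+\sum_{k=1}^p(-1)^{p+q-k}\VE(\eps_{k-1}^*\phi)\ \d_{CE}\VE(\phi'). \]
In particular, $\VE$ is an algebra morphism on normalized forms.
\end{proposition}

\begin{proof}
For $k>p$, the chain rule gives $D_ku_*=0$ and $D_kv_*=v_*D_{k-p}$. Thus
\[ D_{p+1}\cdots D_{p+p'}(\phi\cup\phi')=(u_*\phi)(v_*\psi),\qquad \psi=D_1\cdots D_{p'}\phi'. \]
For $k\le p$, it gives $D_ku_*=u_*D_k$ and $D_kv_*=v_*\d_{CE}$. Apply $D_1\cdots D_p$ to the product. Since $\d_{CE}^2=0$, at most one $D_k$ can act on the second factor, and we obtain
\[ u_*(D_1\cdots D_p\phi)\,v_*\psi+\sum_{k=1}^p(-1)^{p+q-k}\,u_*(D_1\cdots\widehat{D_k}\cdots D_p\phi)\,v_*\d_{CE}\psi. \]
Now apply $\Delta^*$, using \eqref{eq:funct} and the instance $D_1\cdots D_{p-1}\,\eps_{k-1}^*=\eps_{k-1}^*\,D_1\cdots\widehat{D_k}\cdots D_p$ of the chain rule.
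\end{proof}

\appendix
\section{Comparison with the original statement}\label{app}
Operators belonging to different vertices commute in the graded sense. Ordering them by vertex and replacing $s$ by its inverse, we may write the right hand side of \eqref{eq:main} as
\[ (-1)^{p-n}\,\iota^*\sum_{s\in\mf{S}_p}\eps(s)\,O_1\cdots O_p\,\phi,\qquad
O_j=\begin{cases}\L(X_{s(j)}^{j,\sharp}) & \text{if } s(j)\le n,\\ \ii(X_{s(j)}^{j,\sharp}) & \text{otherwise.}\end{cases} \]
Here $\eps(s)=(-1)^N$, where $N$ counts the pairs $i<j$ with $s(i)>s(j)$ and $s(j)\le n$. The formula printed in \cite[Theorem 7.3]{LM} is this one, with `$j\le n$' in place of both occurrences of `$s(j)\le n$', and without the factor $(-1)^{p-n}$. (In the introduction of \cite{LM}, the two kinds of contractions on the left hand side are interchanged as well.) The factor could be absorbed by changing the sign of $\ii_S$. The change of indices, on the other hand, is not a matter of signs.

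\begin{example}
Let $G=\R$ be the additive group, with coordinate $x$. Let $X=\partial/\partial x$, with dual basis element $\theta$, and take $\phi=x_1\,\d x_2\in\Om^1(B_2G)$. We compute directly from \eqref{eq:zigzag}, using $\d_{CE}a_j=\theta$. Two applications of $-\d'h$ give
\[ \kappa_2^*\phi=(a_0-a_1)\,\d_K(a_1-a_2)\ \longmapsto\ -(a_0-a_1)\,\d_K\theta\ \longmapsto\ -\theta\,\d_K\theta. \]
Hence $\ii_S(X)\ii_K(X)\VE(\phi)=-1$. Since $X^{1,\sharp}=\partial/\partial x_1-\partial/\partial x_2$ and $X^{2,\sharp}=\partial/\partial x_2$, we have
\[ \L(X^{1,\sharp})\,\ii(X^{2,\sharp})\phi=1,\qquad \L(X^{2,\sharp})\,\ii(X^{1,\sharp})\phi=0, \]
so that \eqref{eq:main} gives $-1$, as it should. The printed formula contains the first of these terms twice and gives $2$. With any other choice of signs it would give $0$ or $-2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC}
C.~Arias Abad and M.~Crainic, \emph{The Weil algebra and the Van Est isomorphism}, Ann. Inst. Fourier (Grenoble) \textbf{61} (2011), no.~3, 927--970.

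\bibitem{CH}
A.~Cabrera and M.~del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, 2026, Preprint, arXiv:2602.09885.

\bibitem{CD}
A.~Cabrera and T.~Drummond, \emph{Van Est isomorphism for homogeneous cochains}, Pacific J. Math. \textbf{287} (2017), 297--336.

\bibitem{Cr}
M.~Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. \textbf{78} (2003), no.~4, 681--721.

\bibitem{La}
J.~Lackman, \emph{A groupoid approach to the Riemann integral (and path integral quantization of the Poisson sigma model)}, 2023, Preprint, arXiv:2309.05640.

\bibitem{LM}
D.~Li-Bland and E.~Meinrenken, \emph{On the Van Est homomorphism for Lie groupoids}, Enseign. Math. \textbf{61} (2015), 93--137. Statements and numbering are quoted from arXiv:1403.1191.

\bibitem{Ma}
K.~Mackenzie, \emph{General theory of Lie groupoids and Lie algebroids}, London Mathematical Society Lecture Note Series, vol.~213, Cambridge University Press, Cambridge, 2005.

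\bibitem{Me}
R.~Mehta, \emph{Supergroupoids, double structures, and equivariant cohomology}, Ph.D. thesis, University of California, Berkeley, 2006, arXiv:math/0605356.

\bibitem{MS}
E.~Meinrenken and M.~A.~Salazar, \emph{Van Est differentiation and integration}, Math. Ann. \textbf{376} (2020), 1395--1428, arXiv:1906.02080.

\bibitem{Pr}
J.~P.~Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. \textbf{10} (2017), 178--210, arXiv:1504.01940.

\bibitem{WX}
A.~Weinstein and P.~Xu, \emph{Extensions of symplectic groupoids and quantization}, J. Reine Angew. Math. \textbf{417} (1991), 159--189.

\end{thebibliography}

\end{document}
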